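\documentclass{amsart}
\usepackage{amssymb}
\usepackage{amsthm}
\theoremstyle{plain}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{Example}[Theorem]{Example}
\newtheorem{Remark}[Theorem]{Remark}

\def\CL{{\mathcal{L}}}
\def\chr{\mathrm{char}}
\def\Der{\mathrm{Der}}
\def\End{\mathrm{End}}
\def\Ext{\mathrm{Ext}}
\def\gl{\mathfrak{gl}}
\def\HH{H\!H}
\def\Hom{\mathrm{Hom}}
\def\LL{\ell\!\ell}
\def\op{\mathrm{op}}
\def\rad{\mathrm{rad}}
\def\fsl{\mathfrak{sl}}
\def\tenk{\otimes_k}

\title[On the solvability of $\HH^1(A)$]{A short proof of the solvability of
$\HH^1(A)$ for algebras without loops or parallel arrows}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Linckelmann and Rubio y Degrassi proved that $\HH^1(A)$ has a nilpotent
derived Lie subalgebra whenever $A$ is a split finite-dimensional algebra
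whose $\Ext$-quiver is a simple directed graph. We deduce this directly from
Wedderburn's description of $A/J(A)$ and the Leibniz rule, without reducing
to basic, graded or radical square zero algebras. The argument also gives the
bounds in terms of the Loewy length, complete solvability over any field, and
their second theorem, on quivers with double arrows.
\end{abstract}

\maketitle

\section{Introduction}

Throughout, $k$ is an arbitrary field, and $k$-algebras are associative with
a unit element. The purpose of this note is to simplify the proof of the
following theorem of Linckelmann and Rubio y Degrassi.

\begin{Theorem}[{\cite[Theorem 1.1]{LR}}] \label{thm1}
If the $\Ext$-quiver of a split finite-dimensional $k$-algebra $A$ has
neither loops nor parallel arrows, then $[\HH^1(A),\HH^1(A)]$ is a nilpotent
Lie algebra, and hence $\HH^1(A)$ is solvable.
\end{Theorem}

Write $J$ for the Jacobson radical of $A$. The two earlier proofs known to us
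both pass through $\HH^1(A/J^2)$. In \cite{LR}, derivations are normalised on
a Wedderburn--Malcev complement of $J$, and are shown to preserve $J$ by means
of Nakayama's Lemma. The kernel of the resulting map
$\HH^1(A)\to\HH^1(A/J^2)$ is then determined, and its target is calculated
after a Morita reduction to the basic case. The proof in \cite{RSS}, for $k$
algebraically closed, treats graded algebras with a formula for the bracket in
terms of parallel paths, and then applies a reduction due to Eisele and
Raedschelders \cite{ER}.

None of these steps is needed. Let $D$ be the Lie algebra of all derivations
on $A$ with image in $J$. The absence of loops says that $\HH^1(A;A/J)=0$, so
$D$ maps onto $\HH^1(A)$. By the Leibniz rule, $D$ acts on $J/J^2$ by
\emph{bimodule} endomorphisms, and the absence of parallel arrows says that
any two such endomorphisms commute. Thus $[D,D]$ sends each power of $J$ into
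the next, and is therefore nilpotent. This is the entire proof. The details
are in Section \ref{der-Section} and the first paragraph of Section
\ref{proofs-Section}.

Several ingredients have appeared before. The nilpotency of derivations which
shift the radical filtration is used in \cite[Lemma 3.4, Proposition
3.5]{LR18}, and in some form in all of the papers above. The correspondence
between derivations and module extensions is classical; see also \cite[Lemma
2.2]{LR}. Closest to our approach is the work of Linckelmann and Wang
\cite{LW}. They study $D$ under the name $\Der_1(A)$, and their solvability
criterion \cite[Corollary 2.4]{LW} has the surjectivity of $D\to\HH^1(A)$ as
a hypothesis. For a $p'$-group $E$ acting on an abelian $p$-group $P$, they
also let $E$-stable derivations act on $J(kP)/J(kP)^2$ by $kE$-endomorphisms
\cite[Lemma 5.9]{LW}. What we add is the observation that for a general split
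algebra the bimodule structure of $J/J^2$ plays the same role, and that a
single split extension for each simple module replaces both the normalisation
and the proof that $J$ is preserved.

\medskip
The bounds in \cite[Theorem 3.1]{LR} are recovered in Theorem \ref{thm-ll},
with a rounding in the bound on the derived length which Example
\ref{sharp} shows to be necessary. The action of $D$ on $J/J^2$ also yields
the second main theorem of \cite{LR}, whose original proof relies on the
results of Strametz \cite{Str} on monomial algebras.

\begin{Theorem}[{\cite[Theorem 1.2]{LR}}] \label{thm2}
Suppose that the $\Ext$-quiver of a split finite-dimensional $k$-algebra $A$
has no loops, and at most two arrows from any vertex to any other. Then either
$\CL=\HH^1(A)$ is solvable, or $\chr(k)\neq 2$ and
$\CL/\rad(\CL)\cong\fsl_2(k)^r$ for some $r\geq 1$. Thus $\CL$ is always
solvable in characteristic $2$, and $\CL$ can be simple only if
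$\chr(k)\neq 2$ and $\CL\cong\fsl_2(k)$.
\end{Theorem}

The proof is at the end of Section \ref{proofs-Section}. We do not treat the
separate result in \cite{LR} on symmetric algebras with a loop.

\section{On derivations with image in the radical} \label{der-Section}

We first fix some notation. A \emph{derivation} on a $k$-algebra $A$ is a
linear map $f:A\to A$ obeying the Leibniz rule $f(ab)=f(a)b+af(b)$. The Lie
algebra $\HH^1(A)$ is the quotient of the Lie algebra $\Der(A)$ of
derivations by the ideal of \emph{inner} derivations $[c,-]$, where $c\in A$.

In this section and the next, $A$ is a split finite-dimensional $k$-algebra
with radical $J$. We set $J^0=A$, and write $\LL(A)$ for the Loewy length,
that is, the least $m$ with $J^m=0$. The letters $S$, $T$ run over
representatives of the isomorphism classes of simple left $A$-modules. Since
$A$ is split, Wedderburn's theorem says that the action on these modules is an
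isomorphism
\begin{equation} \label{Wedderburn}
A/J\ \cong\ \prod_S\ \End_k(S).
\end{equation}
The $\Ext$-quiver of $A$ has $d(S,T)=\dim_k\Ext^1_A(S,T)$ arrows from $S$ to
$T$. The hypothesis of Theorem \ref{thm1} is that $d(S,S)=0$ and
$d(S,T)\leq 1$ for all $S$, $T$. We set
$$D=\{f\in\Der(A)\mid f(A)\subseteq J\}.$$
This is clearly a Lie subalgebra of $\Der(A)$.

The first lemma is the textbook description of the quiver in terms of $J/J^2$.
We include a proof for completeness.

\begin{Lemma} \label{quiver}
The algebra of bimodule endomorphisms of $J/J^2$ is isomorphic to the product
of matrix algebras $\prod_{S,T}M_{d(S,T)}(k)$.
\end{Lemma}

\begin{proof}
By \eqref{Wedderburn}, the algebra $A/J\tenk(A/J)^\op$ is split semisimple,
with pairwise nonisomorphic simple modules $\Hom_k(S,T)$. It therefore
suffices to show that $\Hom_k(S,T)$ has multiplicity $d(S,T)$ in $J/J^2$.
Choose an idempotent $i$ with $Ai/Ji\cong S$. Multiplying on the right by $i$
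shows that this multiplicity is that of $T$ in $Ji/J^2i$, namely
$\dim_k\Hom_A(Ji,T)$. Since $Ai$ is projective and every homomorphism
$Ai\to T$ vanishes on $Ji$, we have $\Hom_A(Ji,T)\cong\Ext^1_A(S,T)$.
\end{proof}

\begin{Lemma} \label{onto}
If $\Ext^1_A(S,S)=0$ for all $S$, then the canonical map $D\to\HH^1(A)$ is
surjective.
\end{Lemma}

\begin{proof}
Let $f\in\Der(A)$. The rule $a(s,t)=(as+f(a)t,\,at)$ makes the vector space
$S\oplus S$ an extension of the module $S$ by itself. By assumption, this
extension has an $A$-linear section $t\mapsto(u_S(t),t)$, and $A$-linearity
means that
$$f(a)t=u_S(at)-au_S(t)\qquad(a\in A,\ t\in S).$$
By \eqref{Wedderburn}, some $c\in A$ acts as $u_S$ on every $S$. Then
$f(a)-[c,a]$ annihilates all simple modules, so $f-[c,-]\in D$.
\end{proof}

\begin{Lemma} \label{action}
The action of $D$ on $J/J^2$ is a Lie algebra homomorphism
$$\rho:D\to\End_{A\tenk A^\op}(J/J^2).$$
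Every $h\in\ker(\rho)$ satisfies $h(J^n)\subseteq J^{n+1}$ for all $n\geq 0$,
and $\ker(\rho)$ is nilpotent.
\end{Lemma}

\begin{proof}
Any $f\in D$ preserves $J$, hence $J^2$. For $a$, $b\in A$ and $x\in J$ we
have
$$f(axb)-af(x)b=f(a)xb+axf(b)\in J^2,$$
which proves the first statement. If $h\in\ker(\rho)$, then $h(A)\subseteq J$
and $h(J)\subseteq J^2$, so $h(J^n)\subseteq J^{n+1}$ by the Leibniz rule.
Thus every composite of $\LL(A)$ elements of $\ker(\rho)$ is zero, and hence
so is every iterated bracket of $\LL(A)$ such elements.
\end{proof}

\section{Proofs of Theorems \ref{thm1} and \ref{thm2}} \label{proofs-Section}

\begin{proof}[Proof of Theorem \ref{thm1}]
Since $d(S,T)\leq 1$ for all $S$, $T$, the target of $\rho$ is commutative by
Lemma \ref{quiver}. Hence $[D,D]$ lies in $\ker(\rho)$, which is nilpotent by
Lemma \ref{action}. By Lemma \ref{onto}, the derived Lie subalgebra of
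$\HH^1(A)$ is a quotient of $[D,D]$, so it is nilpotent too.
\end{proof}

We turn to the quantitative form of the theorem. For a Lie algebra $\CL$ we
set $\CL^{(1)}=\CL'=[\CL,\CL]$ and $\CL^{(n+1)}=[\CL^{(n)},\CL^{(n)}]$, as
well as $\gamma_1(\CL)=\CL$ and $\gamma_{r+1}(\CL)=[\CL,\gamma_r(\CL)]$. Thus
$\CL$ has \emph{derived length} at most $n$ if $\CL^{(n)}=0$, and
\emph{nilpotency class} at most $r$ if $\gamma_{r+1}(\CL)=0$. It is
\emph{completely solvable} if there is a chain of ideals from $0$ to $\CL$
with one-dimensional successive quotients. In \cite[Theorem 3.1]{LR},
statement (iii) below is obtained for $k$ algebraically closed.

\begin{Theorem} \label{thm-ll}
Let $A$ be as in Theorem \ref{thm1}, and set $\CL=\HH^1(A)$ and $m=\LL(A)$.
\begin{enumerate}
\item[\rm (i)] For $m\leq 2$, we have $\CL'=0$.
\item[\rm (ii)] For $m>2$, the nilpotency class of $\CL'$ is at most $m-2$,
and $\CL$ has derived length at most $\lceil\log_2(m-1)\rceil+1$.
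\item[\rm (iii)] The Lie algebra $\CL$ is completely solvable.
\end{enumerate}
\end{Theorem}

\begin{proof}
If $m=1$, then $D=0$ and so $\CL=0$. Let $m\geq 2$ and
$h\in\gamma_{m-1}(\ker(\rho))$. By Lemma \ref{action} we have $h(J)=0$ and
$h(A)\subseteq J^{m-1}$, so $h$ comes from a derivation of $A/J$ with values
in the $A/J$-bimodule $J^{m-1}$. Every derivation from a finite product of
matrix algebras over $k$ to a bimodule is inner \cite[Theorem 9.2.11]{Weibel},
so $h$ is inner. Since $\CL'$ lies in the image of $\ker(\rho)$, we get
$\gamma_{m-1}(\CL')=0$. This gives (i) and (ii), because the general inclusion
$[\gamma_r,\gamma_s]\subseteq\gamma_{r+s}$ implies that
$\CL^{(n)}\subseteq\gamma_{2^{n-1}}(\CL')$.

For (iii), note that the simple summands of the bimodule $J/J^2$ are pairwise
nonisomorphic, so each $f\in D$ acts as a scalar on each of them. Thus $J/J^2$
is spanned by common eigenvectors for $D$. Taking products and using the
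Leibniz rule, we see that the same holds for $J^n/J^{n+1}$ for all $n\geq 1$.
Moreover, $D$ acts as zero on $A/J$. Hence $D$ consists of upper triangular
matrices with respect to a suitable basis of $A$. The Lie algebra of all upper
triangular matrices is completely solvable: if the matrix units $E_{ij}$,
$i\leq j$, are listed by decreasing $j-i$, then each initial segment spans an
ideal. Complete solvability passes to subalgebras and quotients, hence to $D$
and to $\CL$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm2}]
By Section \ref{der-Section}, $\CL$ is a quotient of $D$, and $\rho$ maps $D$
with nilpotent kernel into a product of copies of $k$ and $\gl_2(k)$. If
$\chr(k)=2$, then $\gl_2(k)^{(2)}$ consists of scalar matrices, so $D$ and
$\CL$ are solvable.

Suppose that $\CL$ is not solvable. Then $\chr(k)\neq 2$, so
$\gl_2(k)\cong k\times\fsl_2(k)$ and $\fsl_2(k)$ is simple. Composing $\rho$
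with the projections onto the factors $\fsl_2(k)$ gives a family of
homomorphisms $D\to\fsl_2(k)$ with solvable common kernel. Choose a minimal
subfamily $\rho_1,\dots,\rho_t$ whose common kernel $K$ is solvable, the common
kernel of the empty family being $D$. For each $j$, the common kernel $K_j$ of
the $\rho_i$ with $i\neq j$ is not solvable, and hence neither is
$\rho_j(K_j)\cong K_j/K$. Lie algebras of dimension at most $2$ are solvable,
so $\rho_j(K_j)=\fsl_2(k)$. Thus the image of $(\rho_1,\dots,\rho_t)$ contains
each factor of $\fsl_2(k)^t$, whence $D/K\cong\fsl_2(k)^t$. The image of $K$ in
$\CL$ is a solvable ideal, so it lies in the largest solvable ideal
$\rad(\CL)$. Therefore $\CL/\rad(\CL)$ is a nonzero quotient of $\fsl_2(k)^t$,
and so is isomorphic to $\fsl_2(k)^r$ for some $r\geq 1$. If $\CL$ is simple,
then $\rad(\CL)=0$ and $r=1$.
\end{proof}

\begin{Remark}
Lemma \ref{action} uses only that $J$ is a nilpotent ideal. The conclusion of
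Theorem \ref{thm1} therefore holds for any algebra $B$, of any dimension, with
a nilpotent ideal $I$ such that every derivation $B\to B/I$ is inner and the
bimodule $I/I^2$ has a commutative endomorphism algebra. These two conditions
take the place of Lemmas \ref{onto} and \ref{quiver}, respectively.
\end{Remark}

\section{An example}

The following example shows that the bound on the nilpotency class in Theorem
\ref{thm-ll} is attained, and that the logarithm there has to be rounded up.

\begin{Example} \label{sharp}
Let $m\geq 3$, and let $A$ be the path algebra of the quiver with vertices
$e_1,\dots,e_m$ and one arrow $a_{i,j}\in e_iAe_j$ for each pair $i<j$. Then
Theorem \ref{thm1} applies to $A$, and $\LL(A)=m$. Set $\CL=\HH^1(A)$.

We define derivations vanishing on the vertices by giving their values on the
arrows. Let $g$ fix every arrow. For $1\leq i\leq m-2$, let $f_i$ send
$a_{i,m}$ to $a_{i,i+1}a_{i+1,m}$ and all other arrows to zero. Then
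$[g,f_i]=f_i$, so the class of $f_i$ lies in $\CL'$. Set $h_1=f_1$ and
$h_r=[f_r,h_{r-1}]$ for $2\leq r\leq m-2$. By induction, $h_r$ vanishes on all
arrows except $a_{1,m}$, and
$$h_r(a_{1,m})=a_{1,2}\,a_{2,3}\cdots a_{r,r+1}\,a_{r+1,m}.$$
If an inner derivation $[c,-]$ vanishes on the vertices, then
$c\in\bigoplus_i e_iAe_i=\bigoplus_i ke_i$, so $[c,-]$ multiplies each arrow by
a scalar. Hence $h_{m-2}$ is not inner, and $\CL'$ has nilpotency class exactly
$m-2$.

For $m=4$ it follows that $\CL$ has derived length $3$. This exceeds the bound
$\log_2(m-1)+1$, which is stated without rounding in the arXiv version of
\cite[Theorem 3.1]{LR}. The argument given there proves the rounded bound of
Theorem \ref{thm-ll}.
\end{Example}

\end{document}
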